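# Fractal Dimension of Chaotic Saddles with Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the information dimension of the stable and unstable manifolds of a hyperbolic chaotic saddle that lies in the fixed set of a compact symmetry group. The answer has the Hunt–Ott–Yorke form, with the Lyapunov exponents replaced by effective exponents computed from the polynomial covariants of the group. We prove that it is an upper bound for every smooth symmetric map and is exact for almost every one, Hamiltonian or not, in any dimension. For a mirror symmetry in four dimensions this proves, for typical smooth maps, the "atypical" formula of Sweet and Ott, and it gives the dimension in the range they left open.

## 1 Introduction

Chaotic saddles govern chaotic transients and chaotic scattering, and their stable manifolds form fractal basin boundaries. Hunt, Ott and Yorke [2], extending Kantz and Grassberger [3], conjectured that for typical systems the information dimension $D_S$ of the stable manifold is determined by the Lyapunov exponents and the escape time $\tau$.

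Sweet and Ott [1] found that this prediction fails for a scatterer with a mirror symmetry. Its four-dimensional map has exponents $\pm h_\phi$ along the mirror and $\pm h_z$ across it. They proposed instead

$$D_S=4-\frac{h_z+1/\tau}{h_\phi}\qquad\text{for } h_\phi\ge h_z+1/\tau. \tag{1}$$

Their evidence was a heuristic covering argument, numerical box counting, and a model with constant stretching rates that can be solved using [4].

Symmetric systems are exceptional among all systems, but a symmetry is often imposed by the physics. We therefore ask for the dimension of a system that is typical *among those with a given symmetry*. We answer this for every compact group. The maps are fully nonlinear, their stretching rates may fluctuate, and no gaps between exponents of the same sign are assumed.

Earlier rigorous results mostly concern measures on the invariant set itself. Their dimension is related to entropy and exponents in [5–7]. Formulae of Kaplan–Yorke type are known for almost all self-affine sets in suitable families [8, 9], and for nonlinear families satisfying a transversality condition [10]. Recently they have been proved for generic surface repellers [11] and for separated Zariski dense affine systems [12]. Gröger and Hunt [13] showed that one-way coupling can violate such a formula robustly. The roughness of stable bundles, which underlies (1), is studied in [14, 15]. To our knowledge, neither a proof of (1) beyond the model in [1] nor a formula for other symmetries has been given.

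In Section 2 we state the formulae, and in Section 3 we evaluate them for reflections, rotations and permutations. Section 4 constructs the perturbations that define "typical". Section 5 shows that the effective exponents measure how a stable leaf responds to a symmetric perturbation. Section 6 proves the formulae, and Section 7 discusses their scope. Three supporting arguments are in the appendices.

## 2 Dimension Formulae

Let a compact Lie group $G$, possibly finite, act by isometries on a smooth Riemannian manifold $\mathcal M$ of dimension $M$. We assume that its fixed set $N$ is compact. We treat two classes of maps.

* The *general class* consists of the $C^\infty$ diffeomorphisms $f$ that commute with $G$.
* In the *Hamiltonian class*, $f$ and $G$ also preserve a symplectic form.

A *symmetric saddle* is a compact set $\Lambda\subset N$, with more than one point, that is uniformly hyperbolic, locally maximal and topologically mixing for $f:\mathcal M\to\mathcal M$.

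Let $\mu$ be a Gibbs state on $\Lambda$, that is, the equilibrium state of a Hölder potential. Denote its entropy by $H>0$ and its Lyapunov exponents by

$$h_U^+\ge\dots\ge h_1^+>0>-h_1^-\ge\dots\ge-h_S^-,\qquad U+S=M.$$

Spreading $\mu$ along small local stable and unstable leaves gives the measures

$$m_S=\int \mathrm{vol}_{W^s_{\rm loc}(y)}\,d\mu(y),\qquad m_U=\int \mathrm{vol}_{W^u_{\rm loc}(y)}\,d\mu(y).$$

The natural transient measures of [1, 2] correspond to the potential $-\ln|\det Df|_{E^u}|$. For this potential

$$H=h_1^++\dots+h_U^+-1/\tau, \tag{2}$$

and the natural transient measures on the two manifolds inherit the local dimensions of $m_S$ and $m_U$ (Appendix A).

The local dimension of a measure $m$ at $p$ is $\lim_{r\to0}\ln m(B(p,r))/\ln r$. If it is constant almost everywhere, that constant is the information dimension. Likewise, a bound on the upper limit bounds the upper information dimension [5].

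At a $\mu$-typical point, $G$ acts linearly on $E^s$ and $E^u$ and preserves each Oseledets subspace. Let $\mathbf a$ act on $E^u$, and $\mathbf b$ on $E^s$, by multiplying these subspaces by $h_i^+$ and $h_j^-$ respectively.

A *covariant* is a polynomial map $P:E^s\to E^u$ that commutes with $G$. In the Hamiltonian class $E^u$ is dual to $E^s$, and we require in addition that $P=dF$ for an invariant polynomial $F$. We say that $P$ has *weight* $\kappa$ if

$$e^{-\mathbf a}P(e^{-\mathbf b}w)=e^{-\kappa}P(w). \tag{3}$$

In Oseledets coordinates, the monomial $w^\alpha e_i$ has weight $h_i^++\sum_j\alpha_jh_j^-$. The operator on the left of (3) preserves covariants, so every covariant is a sum of covariants of definite weight.

For $1\le i\le U$, define the *effective exponent*

$$\hat h_i=\min\{\kappa:\ \text{some $i$ covariants of weight}\le\kappa\text{ have independent values at some } w\}. \tag{4}$$

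Put $\hat h_i=\infty$ if there is no such $\kappa$. By ergodicity these numbers do not depend on the typical point.

Write $w=(w_0,v)$, with $w_0$ tangent to $N$ and $v$ transverse to it, and expand a covariant in powers of $w_0$. This shows that in (4) we need only constant vectors tangent to $N$ and covariants between the transverse spaces. Hence the positive exponents of $f|_N$ occur unchanged among the $\hat h_i$. By Ruelle's inequality their sum is at least $H$. There is therefore a unique $J\ge0$ with

$$\hat h_1+\dots+\hat h_J<H\le\hat h_1+\dots+\hat h_{J+1}<\infty .$$

We set

$$\boxed{\ \hat D_S=S+\Delta,\qquad \Delta=J+\frac{H-(\hat h_1+\dots+\hat h_J)}{\hat h_{J+1}}.\ } \tag{5}$$

Define $\hat D_U$ by applying the same construction to $f^{-1}$ and $\mu$.

In Section 4 we construct, in each class, maps $g_t$ indexed by $t\in[-1,1]^{\mathbb N}$. They do not depend on $f$, and they can all be taken arbitrarily $C^\infty$-close to the identity. "Almost every $t$" refers to independent uniform coordinates. This is prevalence [16], with composition in place of addition.

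**Theorem.** *In either class the following hold.*

*(a) For every $f$, every symmetric saddle and every Gibbs state, the upper local dimensions of $m_S$ and $m_U$ are almost everywhere at most $\hat D_S$ and $\hat D_U$.*

*(b) For every $f$ and almost every $t$, the map $f_t=g_t\circ f$ has this property: for all its symmetric saddles and all their Gibbs states, the local dimensions of $m_S$ and $m_U$ exist almost everywhere and equal $\hat D_S$ and $\hat D_U$.*

*In particular, for a typical symmetric map the natural transient measures have information dimensions $D_S=\hat D_S$ and $D_U=\hat D_U$, with $H$ given by (2).*

The formula of [2] is (5) with $h_i^+$ in place of $\hat h_i$, which is what (4) gives for the trivial group. In general $\hat h_i\ge h_i^+$, because a covariant of weight at most $\kappa$ takes values in the subspaces with exponents at most $\kappa$. By (a), the formula of [2] fails for *every* symmetric map with $\hat h_i>h_i^+$ for some $i\le J+1$.

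## 3 Illustrative Examples

### 3.1 Mirror Symmetry

Let $G=\mathbb Z_2$. It acts by $-1$ on the transverse spaces, so transverse covariants are odd in $v$. Suppose there is a transverse stable direction, and let $v_1$ be the most slowly contracted transverse coordinate, with rate $h^-_\perp$.

The covariant of least weight along a transverse unstable direction $e_i$ is then $v_1e_i$. In the Hamiltonian class, the covariants $d(v_1v_i)$ have the same weights and are independent when $v_1\neq0$. So in any dimension, *every transverse unstable exponent is increased by $h^-_\perp$*.

In the four-dimensional setting of [1], the effective exponents are $h_\phi$ and $2h_z$, and $H=h_\phi+h_z-1/\tau\le h_\phi$. Equation (5) becomes

$$D_S=\begin{cases}4-\dfrac{h_z+1/\tau}{h_\phi},& h_\phi\ge h_z+1/\tau,\\[3mm] 2+\dfrac{h_\phi+h_z-1/\tau}{\min(h_\phi,\,2h_z)},& h_\phi<h_z+1/\tau.\end{cases} \tag{6}$$

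The first line is (1). No value was given in [1] for the second range.

### 3.2 Rotations and Permutations

Consider a six-dimensional Hamiltonian map with $\dim N=2$. Let $\mathbb Z_k$, $k\ge3$, rotate the transverse stable plane $v\in\mathbb C$ through multiples of $2\pi/k$. The invariants are generated by $|v|^2$, $\mathrm{Re}\,v^k$ and $\mathrm{Im}\,v^k$. The double exponent $h_z$ therefore splits into the effective exponents $2h_z$ and $kh_z$, and

$$D_S=6-\frac{kh_z+1/\tau}{h_\phi}\qquad\text{for }h_\phi\ge kh_z+1/\tau. \tag{7}$$

Thus the dimension detects the order of the symmetry. For the full rotation group the transverse effective exponents are $2h_z$ and $\infty$, reflecting conservation of angular momentum.

Next, let $G$ permute $m$ identical units. Suppose that each transverse space is $\{v\in\mathbb R^m:\sum v_i=0\}$, with exponents $h_z^+$ and $-h_z^-$. The $i$th component of a covariant is a polynomial in $v_i$ with symmetric coefficients. By Vandermonde's determinant, the covariants of degree at most $j\le m-1$ span exactly $j$ dimensions at a generic point. The transverse effective exponents are

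$$h_z^++h_z^-,\quad h_z^++2h_z^-,\quad\dots,\quad h_z^++(m-1)h_z^- .$$

They are attained by gradients of power sums, so the list holds in both classes.

## 4 Typical Symmetric Perturbations

Call a vector field *admissible* if it commutes with $G$ and, in the Hamiltonian class, is generated by an invariant function. We perturb independently in small balls of all sizes. This imitates the independent random translations of [9]. Small bump perturbations were used to obtain transversality by Tsujii [17].

Cover $N$ by finitely many bounded charts in which $G$ acts orthogonally, using equivariant Darboux charts in the Hamiltonian class. In each chart fix a homogeneous basis $\{Z\}$ of the admissible polynomial fields. Scale each $Z$ so that it, its Hamiltonian if it has one, and all their derivatives are bounded by one.

For each large integer $\ell$, cover $N$ by $O(2^{\ell M})$ chart balls $B(c,2^{-\ell})$ with $c\in N$. For each ball take a rescaled radial cutoff that equals one on $B(c,3\cdot2^{-\ell})$ and vanishes outside $B(c,4\cdot2^{-\ell})$. Apply it to every $Z$ of degree at most $\ell$; in the Hamiltonian class, apply it to the Hamiltonian of $Z$. Multiply the result by $\eta e^{-\ell^2}$, where $\eta>0$ is small and fixed.

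List these fields as $X_1,X_2,\dots$ in order of increasing level $\ell$. Then $\sum_a\|X_a\|_{C^r}\le C_r\eta$ for every $r$. Hence the composition of flows

$$g_t=\lim_{m\to\infty}e^{t_1X_1}\circ\dots\circ e^{t_mX_m}$$

converges in $C^\infty$ and is continuous in $t$. Its derivatives of any given order, in space and in the parameters, are uniformly bounded. Put $Y_a=(\partial f_t/\partial t_a)\circ f_t^{-1}$.

**Lemma 1.** *Fix $K$. There are a constant $C$ and index sets $\mathcal B_1,\mathcal B_2,\dots$ of bounded size, called blocks, with the following property. For all $t$, all $z\in N$ and all small $\rho$, there are $k\le\rho^{-C}$ and $\omega\ge e^{-C(\ln\rho)^2}$ such that the fields $Y_a/\omega$, $a\in\mathcal B_k$,*

1. *vanish outside $B(z,\rho)$;*
2. *have $C^{K+1}$ norm at most $C$ on $B(z,\rho/C)$;*
3. *produce every admissible $K$-jet at $z$ of norm one, as a linear combination with coefficients at most $C$.*

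*The same holds for the family $f_t^{-1}$.*

*Proof.* A block consists of the fields with one level, one ball, and $\deg Z\le K$. Number the blocks by increasing level.

The field $Y_a$ is the push-forward of $X_a$ by the product of the preceding flows. Let $g$ be the product of all flows of level less than $\ell$. Choose $2^{-\ell}$ comparable to a small fixed multiple of $\rho$, and choose a ball of level $\ell$ that contains $g^{-1}z$.

Every partial product of the level-$\ell$ flows is within $O(e^{-\ell^2/2})$ of the identity in $C^{K+2}$. The maps $g^{\pm1}$ have uniformly bounded derivatives. With $\omega=\eta e^{-\ell^2}$, properties 1 and 2 follow, since the cutoff equals one near $g^{-1}z$.

The jets of $Y_a/\omega$ at $z$ differ by $o(1)$ from those of the fields $g_*Z$. The latter form a uniformly conditioned basis of the admissible $K$-jets, which gives property 3. For the family $f_t^{-1}$ the fields are $-(f_t^{-1})_*Y_a$, and the same properties follow. ∎

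## 5 Structure of the Stable Manifold

### 5.1 Leaves and Slices

We use standard facts about hyperbolic sets [21, 22]. Put $d_n(x,y)=\max_{0\le i\le n}d(f^ix,f^iy)$. There is $\theta<1$ for which the following hold, uniformly under small perturbations of $f$.

* The map $f^n$ contracts local stable leaves by a factor $C\theta^n$, and $Df^{-n}$ contracts their normal bundles $T\mathcal M/TW^s$ by the same factor.
* If $d_n(x,y)\le\delta$ with $\delta$ small, then $d(f^ix,f^iy)\le C\theta^{\min(i,n-i)}$, and the local stable leaves of $x$ and $y$ are $C\theta^n$-close.

Normalize the potential $\psi$ of $\mu$ to have zero pressure, and write $\psi_n=\sum_{i<n}\psi\circ f^i$. For every small $\delta$,

$$\mu\{y:d_n(x,y)\le\delta\}\asymp e^{\psi_n(x)}, \tag{8}$$

and $\psi_n$ varies by a bounded amount on this set. Also $\psi_n/n\to-H$ almost everywhere.

Cover $\Lambda$ by finitely many small patches $\Omega$. Around each choose a chart $(s,u)\in V^s\times V^u$ with axes nearly parallel to $E^s$ and $E^u$, in which $G$ acts orthogonally on each factor. In the Hamiltonian class take $V^u=V^s$, with symplectic form $ds\wedge du$.

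The leaf of $y\in\Omega$ is a graph $u=\gamma_y(s)$ over a ball $B^s$. Since $G$ fixes $y$, the map $\gamma_y$ commutes with $G$. In the Hamiltonian class the leaf is Lagrangian, so $\gamma_y$ is a gradient. Therefore *the Taylor polynomials of a leaf at a fixed point of $G$ are covariants*.

Let $\nu_s$ be the image of $\mu|_\Omega$ under $y\mapsto\gamma_y(s)$. Let $m_\Omega$ be the image of $\mathrm{Leb}\times\mu|_\Omega$ under $(s,y)\mapsto(s,\gamma_y(s))$. The leaves are uniformly Lipschitz, so for interior $s$ and small $r$,

$$C^{-1}r^S\nu_s(B(u,r/C))\le m_\Omega(B((s,u),r))\le Cr^S\nu_s(B(u,Cr)).$$

Moreover $m_S\le C\sum_\Omega m_\Omega$.

By the differentiation theorem, if $m'\le Cm$, then $m$ and $m'$ have the same upper and lower local dimensions at $m'$-almost every point. It therefore suffices to prove the Theorem for the slice measures $\nu_s$, for almost every $s$, with $\Delta$ in place of $\hat D_S$.

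### 5.2 Response of a Leaf to a Symmetric Perturbation

The coordinates $(s-s(y),\,u-\gamma_y(s))$ define the *centered chart* at $y$. It respects the symmetry and the symplectic form, and the leaf of $y$ becomes $\{u=0\}$.

In the centered charts at $f^ny$ and $f^{n+1}y$, let $\varphi_n(s)$ be the restriction of $f$ to the leaf, and let $L_n(s)=\partial_uf^u(s,0)$ be its normal derivative. For a point $q=(s,0)$ on the leaf of $y$, put

$$s_n=\varphi^{(n)}(s)=\varphi_{n-1}\circ\dots\circ\varphi_0(s),\qquad L^{(n)}(s)=L_{n-1}(s_{n-1})\cdots L_0(s).$$

For a vector field $X$ near $f^ny$, let $R_n(q)X$ be the vector $Df^n(q)^{-1}X(f^nq)$ taken modulo $T_qW^s$. Let $\mathcal C_K$ be the space of covariants $V^s\to V^u$ of degree at most $K$. If $X$ is admissible, the degree-$K$ Taylor polynomial $\mathsf jX$ of $X^u(s,0)$ belongs to $\mathcal C_K$. Since $|s_n|\le C\theta^n$,

$$R_n(q)X=R_n^K(q)\,\mathsf jX+O(\theta^{Kn})\|X\|_{C^{K+1}},\qquad R^K_n(q)P:=L^{(n)}(s)^{-1}P(s_n). \tag{9}$$

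The norm is needed only on $B(f^ny,C\theta^n)$. Every $P\in\mathcal C_K$ arises from an admissible field, namely $X=(0,P(s))$.

Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, and let $A$ be one plus the largest finite $\hat h_i$.

**Lemma 2.** *Let $K$ be sufficiently large, and in particular let $\theta^K<e^{-A}$. For $\mu$-almost every $y$ and almost every $q\in W^s_{\rm loc}(y)$,*

$$\min\Big\{A,\,-\frac1n\ln\sigma_i(R_n^K(q))\Big\}\longrightarrow\min\{A,\hat h_i\},\qquad 1\le i\le U.$$

*Proof.* Fix an Oseledets-regular point $y$. Call a sequence *tempered* if it is $O(e^{\epsilon n})$ for every $\epsilon>0$.

*Step 1: linearization.* We use a variant of nonstationary normal forms [20]. Because only one forward orbit is involved, resonant terms can also be removed. We seek equivariant polynomial maps $\chi_n$ fixing $0$, and equivariant polynomial matrix functions $\Xi_n$, such that

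$$\chi_{n+1}\circ\varphi_n=e^{-\mathbf b}\chi_n+O(|s|^{K+1}),\qquad(\Xi_{n+1}\circ\varphi_n)L_n=e^{\mathbf a}\,\Xi_n+O(|s|^{K}). \tag{10}$$

All coefficients and error constants are to be tempered.

At lowest order take

$$D\chi_n(0)=e^{-n\mathbf b}D\varphi^{(n)}(0)^{-1},\qquad \Xi_n(0)=e^{n\mathbf a}L^{(n)}(0)^{-1}.$$

These matrices commute with $G$. They and their inverses are tempered by Oseledets' theorem, which includes subexponential control of the angles between the subspaces.

Now remove the higher terms one degree at a time, first for $\chi_n$ and then for $\Xi_n$. In the coordinates already obtained, the homogeneous correction $\xi_n$ must solve $\xi_{n+1}=\mathcal T\xi_n+\zeta_n$, where $\zeta_n$ is equivariant and tempered. The operator $\mathcal T$ sends $\xi(w)$ to $e^{-\mathbf b}\xi(e^{\mathbf b}w)$ in the first case, and to $e^{\mathbf a}\xi(e^{\mathbf b}w)e^{-\mathbf a}$ in the second. It preserves equivariance and is diagonalizable with positive eigenvalues.

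On an eigenspace with eigenvalue $\lambda\le1$, iterate from $\xi_0=0$. For $\lambda>1$, take $\xi_n=-\sum_{i\ge n}\lambda^{n-i-1}\zeta_i$. Both solutions are tempered, which proves (10).

In the Hamiltonian class, $L_n=(D\varphi_n)^{-T}$ and $\mathbf a=\mathbf b^T$. There we take $\Xi_n=(D\chi_n)^{-T}$ instead, which has tempered derivatives on balls of radius $e^{-o(n)}$. The second equation of (10) then follows by differentiating the first.

*Step 2: limits.* Put

$$w_n(s)=e^{n\mathbf b}\chi_n(s_n),\qquad Q_n(s)=e^{-n\mathbf a}\,\Xi_n(s_n)L^{(n)}(s).$$

By (10), successive differences are $O((C_0\theta^K)^n)$ with $C_0$ independent of $K$. For large $K$, both sequences therefore converge uniformly. Denote the limit of $w_n$ by $w$.

At $s=0$ we have $Dw_n=I$ and $Q_n=I$. Since $|s_i|\le C\theta^i$, the determinants of $D\varphi^{(n)}$ and $L^{(n)}$ at $s$ are comparable to their values at $0$. For large $n$ the same is true of $D\chi_n$ and $\Xi_n$ at $s_n$. Thus $\det Dw_n$ and $\det Q_n$ stay away from zero, and $Q_n^{\pm1}$ are bounded.

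For large $n$, the map $\chi_n$ is injective on $\{|s|\le C\theta^n\}$, so $w_n$ is injective. Hence $(w_n)_*\mathrm{Leb}\le C\,\mathrm{Leb}$, and this passes to $w$. It follows that for almost every $s$, the point $w(s)$ avoids the zero set of any given nonzero polynomial.

*Step 3: singular values.* For $P\in\mathcal C_K$, let $\tilde P$ be the degree-$K$ Taylor polynomial of $(\Xi_nP)\circ\chi_n^{-1}$. This is again a covariant. In the Hamiltonian class, if $P=dF$, it is the Taylor polynomial of $d(F\circ\chi_n^{-1})$. The automorphisms $P\mapsto\tilde P$ and their inverses are tempered, and

$$R_n^K(q)P=Q_n^{-1}\,e^{-n\mathbf a}\tilde P(e^{-n\mathbf b}w_n)+o(e^{-An})|P|.$$

It remains to study the map $P\mapsto e^{-n\mathbf a}P(e^{-n\mathbf b}w_n)$. It sends a covariant of weight $\kappa$ to $e^{-n\kappa}P(w_n)$.

On the covariants of weight less than $\hat h_i$, this map has rank less than $i$, by (4). So its $i$th singular value is $O(e^{-n\hat h_i})$, and is zero if $\hat h_i=\infty$.

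If $\hat h_i<\infty$ and $K$ is large, then $\mathcal C_K$ contains $i$ covariants of weight at most $\hat h_i$ with a minor that is not identically zero. For almost every $s$, their values at $w(s)$ are independent. Since $w_n\to w$, the $i$th singular value is at least $ce^{-n\hat h_i}$ for large $n$. ∎

## 6 Derivation of the Dimension Formulae

We need two more lemmas, proved in Appendices B and C.

**Lemma 3.** *There is $c>0$ such that, for $\mu$-almost every $y$, all large $n$ and every $q\in W^s_{\rm loc}(y)$, the points $q,fq,\dots,f^nq$ are at mutual distances at least $n^{-c}$.*

**Lemma 4.** *Let $\Psi$ map a box in $\mathbb R^m$, with sides between fixed positive constants, smoothly into $\mathbb R^U$. Let $\epsilon>0$ and $0<r\le1$. Then*

$$\int_{|\Psi|\le r}\sigma_1(D\Psi)\cdots\sigma_j(D\Psi)\le Cr^{j-\epsilon},\qquad 0\le j\le U. \tag{11}$$

*Moreover, for $\lambda_1\ge\dots\ge\lambda_U\ge0$, the image of the set where $\sigma_i(D\Psi)\le\lambda_i$ for all $i$ can be covered by*

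$$Cr^{-\epsilon}\prod_i(1+\lambda_i/r) \tag{12}$$

*balls of radius $r$. The constant depends on $\Psi$ only through bounds on finitely many derivatives, whose number depends on $\epsilon$, $m$ and $U$.*

Below, $0<\epsilon<\min(1,H)/4$, and the constants in exponents $O(\epsilon)$ do not depend on $\epsilon$.

### 6.1 The Upper Bound for Every Symmetric System

Fix $K$ as in Lemma 2. By Fubini's theorem, for almost every $s$ that lemma holds at $q_y=(s,\gamma_y(s))$ for $\mu$-almost every $y\in\Omega$. Fix such an $s$. Let $\Sigma_n$ be the set of $y\in\Omega$ with

$$\psi_n(y)\ge-n(H+\epsilon),\qquad\sigma_i(R_n^K(q_y))\le\lambda_i:=e^{-n(\min(A,\hat h_i)-\epsilon)}\quad\text{for all } i.$$

Almost every $y$ belongs to $\Sigma_n$ for all large $n$. By (8), for any small $\delta'$ the set $\Sigma_n$ is covered by $Ce^{n(H+\epsilon)}$ sets $\{y:d_n(x,y)\le\delta'\}$ with $x\in\Sigma_n$. Fix one such $x$.

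Iterate the slice $\{s\}\times V^u$ for $n$ steps, keeping the part that follows the orbit of $x$. In the centered chart at $f^nx$, the result is a graph $s'=\zeta(u')$ over a ball of fixed size. Let $\Gamma(u')$ be the $u$-coordinate of the preimage of $(\zeta(u'),u')$. By the graph transform estimates, and because $f^{-n}$ contracts this disc, every derivative of $\zeta$ and $\Gamma$ is bounded independently of $x$ and $n$.

For $P$ in a small fixed box about $0\in\mathcal C_K$, the equation $u'=P(\zeta(u'))$ has a unique solution $u'(P)$. The map $\Phi(P)=\Gamma(u'(P))$ also has uniformly bounded derivatives of each order.

Now let $y\in\Sigma_n$ satisfy $d_n(x,y)\le\delta'$. In the same chart, write the leaf of $f^ny$ as $u'=\beta(s')$. Let $P_y\in\mathcal C_K$ be the Taylor polynomial of $\beta$ at $f^ny$. If $\delta'$ is small, $P_y$ lies in the box.

At the point $f^nq_y=(s'_n,u'_n)$, the maps $P_y$ and $\beta$ agree up to $O(\theta^{Kn})$, as do their first derivatives. Hence $u'(P_y)=u'_n+O(\theta^{Kn})$, and

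$$\Phi(P_y)=\gamma_y(s)+O(\theta^{Kn}),$$

$$D\Phi(P_y)\dot P=D\Gamma\,(I-D\beta\,D\zeta)^{-1}\dot P(s_n')+O(\theta^{Kn})|\dot P|.$$

The derivatives on the right are evaluated at $f^nq_y$.

The main term is exactly $R_n(q_y)$ applied to the admissible field $(0,\dot P(s'))$. Indeed, $Df^n$ sends $(0,D\Gamma\,\dot u)$ to $(D\zeta\,\dot u,\dot u)$, which equals $(0,(I-D\beta D\zeta)\dot u)$ modulo the leaf. By (9) it follows that $\sigma_i(D\Phi(P_y))\le C\lambda_i$.

Apply (12) to $\Phi$ with $r_n=e^{-n\hat h_{J+1}}$, which exceeds $\theta^{Kn}$, and sum over $x$. The set $\{\gamma_y(s):y\in\Sigma_n\}$ is covered by at most

$$\mathcal N_n=Ce^{nH+O(\epsilon)n}\prod_{i\le J}\frac{e^{-n\hat h_i}}{r_n}=Cr_n^{-\Delta-O(\epsilon)}$$

balls of radius $r_n$. The points $u$ of this set with $\nu_s(B(u,2r_n))\le r_n^{\epsilon}/\mathcal N_n$ have total measure at most $r_n^\epsilon$. By the Borel–Cantelli lemma, the upper local dimension of $\nu_s$ is at most $\Delta+O(\epsilon)$ almost everywhere.

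Letting $\epsilon\to0$ proves (a) for $m_S$. The statement for $m_U$ follows by passing to $f^{-1}$.

### 6.2 The Lower Bound for Typical Symmetric Systems

We count close pairs of leaves, as in [8–10], with (11) replacing a transversality condition. To treat all Gibbs states at once we compare them with a countable family of measures, a device used in [18].

Fix $t_0$ and a symmetric saddle $\Lambda$ of $f_{t_0}$. Let $T$ be a small box neighborhood of $t_0$ that restricts only finitely many coordinates. For $t\in T$, structural stability gives a Hölder conjugacy $\pi_t:\Lambda\to\Lambda_t$ within $\delta/10$ of the inclusion. Uniqueness of $\pi_t$ implies $\Lambda_t\subset N$.

We label points and Gibbs states of $\Lambda_t$ by those of $\Lambda$. The metrics $d_n$ and the sums $\psi_n$ refer to $f_{t_0}$. Let $\gamma_y(s,t)$ describe the leaf of $\pi_ty$, for $y$ in the $\delta$-neighborhood $\Omega'$ of a patch $\Omega$.

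The forward orbit of $(s,\gamma_y(s,t))$ is obtained from the implicit function theorem in the space of bounded sequences (see [22, 23]). It is therefore $C^\infty$ in the parameters of any block, with each derivative bounded uniformly in $y$, $s$, $t$, the block and the time.

Write $\partial_k$ for the derivative in the parameters of $\mathcal B_k$. If $d_m(y,y')\le\delta$, then

$$|\gamma_y-\gamma_{y'}|+|\partial_k\gamma_y-\partial_k\gamma_{y'}|\le C\theta^{m/2}. \tag{13}$$

This follows by interpolating between the bound $C\theta^m$ on the difference and the bound on second derivatives. Put

$$\Psi_{xy}=\gamma_y(s,t)-\gamma_x(s,t).$$

*Step 1: the typical parameters.* Choose a countable set of zero-pressure Hölder potentials $\bar\psi$ that is dense among all such potentials in the supremum norm. Let $\bar\mu$ be the Gibbs state of $\bar\psi$. For each $K$ define

$$I_{nkj}(r)=\iint\limits_{\substack{x,y\in\Omega',\ d_n(x,y)\le3\delta\\ |\Psi_{xy}|\le r}}\ \prod_{i\le j}\sigma_i(\partial_k\Psi_{xy})\ e^{-\bar\psi_n(x)}\,d\bar\mu(x)\,d\bar\mu(y).$$

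By (8), the measure $e^{-\bar\psi_n(x)}d\bar\mu\,d\bar\mu$ has bounded mass on $\{d_n\le3\delta\}$. Integrating first over the parameters of $\mathcal B_k$ and using (11), we get

$$\iint I_{nkj}(r)\,ds\,dt\le Cr^{j-\epsilon/2}.$$

Multiply by $n^{-2}k^{-2}r^{\epsilon-j}$ and sum over $n$, $k$, $j$ and dyadic $r$. The sum is finite. So for almost every $t\in T$, for almost every $s$,

$$I_{nkj}(r)\le Cn^2k^2r^{j-\epsilon}\qquad\text{for all } n,k,j\text{ and } r\le1. \tag{14}$$

This holds simultaneously for all $\bar\psi$, all $K$ and all rational $\epsilon$, with $C$ depending on these and on $t$ and $s$.

Fix such a $t$, and only now choose a Gibbs state $\mu$, with potential $\psi$. Its exponents are those for $f_t$. Take $K$ from Lemma 2. Take $s$ for which (14) holds and for which Lemma 2 holds at $q_y=(s,\gamma_y(s,t))$ for almost every $y$. Choose $\bar\psi$ with $|\psi-\bar\psi|\le\epsilon$.

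Up to a null set, $\Omega$ is a countable union of Borel sets $\Sigma$ of the following kind. For some $n_0$, which may be taken as large as we please, $\Sigma$ has $d_{n_0}$-diameter at most $\delta$. In addition, for all $y\in\Sigma$ and $n\ge n_0/2$, the conclusion of Lemma 3 holds and

$$\psi_n(y)\le-n(H-\epsilon),\qquad\sigma_i(R_n^K(q_y))\ge e^{-n(\hat h_i+\epsilon)}\quad(i\le J+1). \tag{15}$$

For $x,y\in\Sigma$, define the separation time $n(x,y)=\sup\{n:d_n(x,y)\le\delta\}\ge n_0$.

*Step 2: moving one leaf but not the other.* We claim that if $n=n(x,y)$ is finite, then some $k\le n^C$ satisfies

$$\sigma_i(\partial_k\Psi_{xy})\ge e^{-n(\hat h_i+2\epsilon)},\qquad i\le J+1. \tag{16}$$

The $t_a$-derivative $\dot q_i$ of $f_t^iq_y$ is bounded and satisfies $\dot q_i=Df_t\,\dot q_{i-1}+Y_a(f_t^iq_y)$. Pull this relation back to time zero in the normal bundle. Since $Df_t^{-i}$ contracts that bundle, we obtain

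$$\frac{\partial\gamma_y}{\partial t_a}=-\sum_{i\ge1}R_i(q_y)Y_a. \tag{17}$$

The terms with $i>n^2$ contribute $O(\theta^{n^2})$.

Let $\rho=n^{-3c}$, with $c$ from Lemma 3. The distance between $f_t^iq_x$ and $f_t^iq_y$ is exponentially small at $i=\lceil n/2\rceil$ and exceeds $\delta/2$ at $i=n+1$. It grows by a bounded factor at each step. Hence it lies between $\rho$ and $C\rho$ at some time $n'\in[n/2,n+1]$.

Put $z=f_t^{n'}\pi_ty\in N$. This point is exponentially close to $f_t^{n'}q_y$. By Lemma 3, up to time $n^2$ the points of each of the two orbits are separated by $n^{-2c}$, which is much larger than $C\rho$. Thus, of all the points of both orbits up to time $n^2$, only $f_t^{n'}q_y$ lies in $B(z,\rho/2)$.

Take the block that Lemma 1 assigns to this ball. It has $k\le n^C$ and $\omega\ge e^{-C(\ln n)^2}$. Apart from the tails, only one term of (17) survives in $\partial_k\Psi_{xy}$. By (9) and properties 2 and 3 of Lemma 1,

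$$\sigma_i(\partial_k\Psi_{xy})\ge\omega\big[C^{-1}\sigma_i(R^K_{n'}(q_y))-C\theta^{Kn'}\big]-C\theta^{n^2}.$$

Together with (15) and $\theta^K<e^{-A}$, this gives (16) when $n_0$ is large.

*Step 3: counting close pairs.* Let $r$ be small and put $n_1=\lceil(U/H)\ln(1/r)\rceil$. By (8) and (15), the pairs in $\Sigma^2$ with $n(x,y)>n_1$ have $\mu^2$-measure at most

$$Ce^{-n_1(H-\epsilon)}\le Cr^{\Delta-O(\epsilon)}.$$

For $n\le n_1$ and $k\le n^C$, let $E$ be the set of pairs in $\Sigma^2$ that satisfy $n(x,y)=n$, $|\Psi_{xy}|\le r$ and (16). Choose $m\ge n_1$, with $m=O(\ln(1/r))$, so that the error in (13) is much smaller than both $r$ and $e^{-An_1}$. Let $E'$ be the $\delta$-neighborhood of $E$ for the metric $d_m$ on both factors.

Take a maximal $\delta$-separated subset of $E$ in that metric. Its $\delta$-balls cover $E$, and its $\delta/2$-balls are disjoint and lie in $E'$. So (8) gives

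$$\mu^2(E)\le Ce^{2\epsilon m}\,\bar\mu^2(E').$$

On $E'$ we have $d_n(x,y)\le3\delta$ and $\bar\psi_n(x)\le-n(H-2\epsilon)+C$. By (13), we also have $|\Psi_{xy}|\le2r$ there, and (16) holds up to a factor of two. Applying (14) at radius $2r$ yields, for $j=J$ and $j=J+1$,

$$\mu^2(E)\le Cr^{j-O(\epsilon)}\exp\big[n(\hat h_1+\dots+\hat h_j-H)\big]. \tag{18}$$

Take the geometric mean of these two bounds with weights $J+1-\Delta$ and $\Delta-J$. By (5) the exponential factors cancel, leaving $\mu^2(E)\le Cr^{\Delta-O(\epsilon)}$. The number of pairs $(n,k)$ is at most a power of $\ln(1/r)$. Therefore

$$\mu^2\{(x,y)\in\Sigma^2:|\gamma_x(s,t)-\gamma_y(s,t)|\le r\}\le Cr^{\Delta-O(\epsilon)}.$$

Apply Markov's inequality and the Borel–Cantelli lemma along dyadic $r$. The image of $\mu|_\Sigma$ then has lower local dimension at least $\Delta-O(\epsilon)$ almost everywhere. By the differentiation theorem and countability of the sets $\Sigma$, so does $\nu_s$. Letting $\epsilon\to0$ and using Section 6.1, we find that $\nu_s$ has local dimension $\Delta$.

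*Step 4: all saddles.* Every symmetric saddle has an isolating neighborhood that is a finite union of closed balls from a fixed countable base. For each such union, the set of $t$ for which it isolates a symmetric saddle is open. That set is covered by countably many boxes $T$ as above. Discarding the countably many exceptional null sets proves (b) for $m_S$.

We used only Lemma 1 and the uniform smoothness of the family. Both hold for $f_t^{-1}$, so (b) also holds for $m_U$. ∎

## 7 Discussion and Conclusions

Two stable leaves that separate at time $n$ are compared, at that time, at a point exponentially close to the fixed set. Symmetry forces their difference to vanish on the fixed set in certain directions, and the covariants record the order of vanishing. This adds stable exponents to unstable ones. The Theorem shows that in a typical symmetric system this is the only correction to the Hunt–Ott–Yorke formula. The ray structure observed in [1] corresponds to the simplest covariant, the linear one.

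The result has three limits. It concerns smooth, uniformly hyperbolic saddles, so it does not cover the billiard of [1] itself, which has grazing singularities and a narrower class of perturbations. Equality is proved for almost every map, while for a specified map we prove only the upper bound. Finally, we do not determine the box-counting dimension of the stable manifold, although for typical maps part (b) bounds it below by the supremum of (5) over all Gibbs states.

## Appendix A: The Natural Transient Measures

Let $\mathcal R$ be a compact isolating neighborhood of $\Lambda$. Let $\mathcal R_n$ be the set of points that stay in $\mathcal R$ up to time $n$, and let $\mathrm v_n$ be normalized volume on $\mathcal R_n$. The natural transient measures on the stable manifold, the saddle and the unstable manifold are the limits of $\mathrm v_n$, $f^{\lfloor n/2\rfloor}_*\mathrm v_n$ and $f^n_*\mathrm v_n$. The following applies to any weak limit points $\mu_S$, $\mu_\Lambda$ and $\mu_U$.

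Put $\mathcal J_m=|\det Df^m|_{E^u}|$. Let $\mu$ and $p_*$ be the Gibbs state and the pressure of $-\ln\mathcal J_1$. Let $B_m(x,\delta)$ be a $d_m$-ball in $\mathcal M$ centered at $x\in\Lambda$. The Bowen–Ruelle volume lemma [21] and (8) give

$$\mathrm{vol}\,B_m(x,\delta)\asymp\mathcal J_m(x)^{-1},\qquad\mu(B_m(x,\delta))\asymp e^{-mp_*}\mathcal J_m(x)^{-1}. \tag{A1}$$

The set $\mathcal R_n$ contains every $B_n(x,\delta)$. Conversely, by compactness and shadowing there is a fixed $k$ such that $f^k\mathcal R_n\subset\bigcup_xB_m(x,\delta)$, where $m=n-2k$. Summing (A1) over separated sets gives $\mathrm{vol}\,\mathcal R_n\asymp e^{np_*}$. Hence $p_*=-1/\tau$, and the variational principle gives (2).

Let $\mathrm v_{x,m}$ be normalized volume on $B_m(x,2\delta)$. By (A1), the density of $\int\mathrm v_{x,m}\,d\mu(x)$ is at least $ce^{-mp_*}$ on $\bigcup_xB_m(x,\delta)$. Therefore

$$f^k_*\mathrm v_n\le C\int\mathrm v_{x,m}\,d\mu(x). \tag{A2}$$

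Each slice $s=\text{const}$ of $B_m(x,2\delta)$ has volume $O(\mathcal J_m(x)^{-1})$ and lies within $C\theta^m$ of the leaf of $x$. So (A2) gives $f_*^k\mu_S\le Cm_S$ in the limit.

At the middle time, the image of $B_m(x,2\delta)$ is exponentially small. Invariance of $\mu$ then gives $\mu_\Lambda\le C\mu$, so $\mu_\Lambda$ has the Lyapunov exponents of $\mu$.

By bounded distortion, $f^m_*\mathrm v_{x,m}$ is comparable to normalized volume on the corresponding ball for $f^{-1}$ at $f^mx$. The slice argument gives $f_*^{-k}\mu_U\le Cm_U$. By the differentiation theorem, both parts of the Theorem pass to $\mu_S$ and $\mu_U$.

## Appendix B: Slow Recurrence

We prove Lemma 3. Every invariant probability measure $\nu$ on $\Lambda$ has $\int\psi\,d\nu\le-h(\nu)$, with equality only for $\nu=\mu$, whose entropy is positive. So all these integrals are negative. By compactness, $\max\psi_\ell\le C-c_1\ell$ for some $c_1>0$.

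Let $L\ge2$ be a Lipschitz constant for $f$ near $\Lambda$. For small $\rho$, let $\ell$ be the largest integer with $2\rho L^\ell\le\delta$. If $d(y,f^ky)\le\rho$, then summing a geometric series gives $d(f^iy,f^{\,i\bmod k}y)\le\delta$ for $i\le k+\ell$.

Hence the points with this property in one $d_k$-ball of radius $\delta$ form a set of $d_{k+\ell}$-diameter at most $4\delta$. By (8), they make up a fraction at most $Ce^{-c_1\ell}$ of the measure of that ball. Summing over a maximal separated set gives

$$\mu\{y:d(y,f^ky)\le\rho\}\le C\rho^{c_2}\qquad\text{for all }k\ge1,$$

with $c_2>0$. Put $c_3=4/c_2$. By invariance and the Borel–Cantelli lemma, for almost every $y$ and all large $n$, the points $y,\dots,f^{2n}y$ are $n^{-c_3}$-separated.

Now let $q\in W^s_{\rm loc}(y)$. Choose $\ell=O(\ln n)$ so that $d(f^iq,f^iy)\le n^{-c_3}/4$ for $i\ge\ell$. For $i<i'\le n$, the points $f^{i+\ell}q$ and $f^{i'+\ell}q$ are then at least $n^{-c_3}/2$ apart. So $d(f^iq,f^{i'}q)\ge L^{-\ell}n^{-c_3}/2\ge n^{-c}$ for a suitable $c$. ∎

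## Appendix C: Two Estimates for Smooth Maps

We prove Lemma 4. Divide the box into $O(r^{-\epsilon})$ boxes of side at most $r^{\epsilon/m}$. On each of them, a Taylor polynomial $\Pi$ of degree $k=\lceil mU/\epsilon\rceil$ approximates $\Psi$ in $C^1$ to within $Cr^U$.

The product $\sigma_1\cdots\sigma_j$ is comparable to the sum of the absolute values of the $j\times j$ minors. Consider one minor of $D\Pi$, and fix the other $m-j$ variables. By Bézout's theorem, the resulting polynomial map of $\mathbb R^j$ has at most $k^j$ nondegenerate preimages of any point. By the area formula, the integral of the absolute value of the minor over $\{|\Pi|\le Cr\}$ is $O(r^j)$. Replacing $\Pi$ by $\Psi$ costs $O(r^U)$. Summing over the small boxes gives (11).

For (12) we use Yomdin's theorem on near-critical values [19]. Let $\Pi:\mathbb R^m\to\mathbb R^U$ be a polynomial map of degree at most $k$, and consider the points of a unit ball at which $\sigma_i(D\Pi)\le\lambda_i$ for all $i$. The theorem states that their image can be covered by

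$$C(m,U,k)\sum_{j=0}^U\lambda_1\cdots\lambda_j\,r^{-j}$$

balls of radius $r$. Apply it on each small box with $\lambda_i+Cr$ in place of $\lambda_i$, and sum over the boxes. ∎
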